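\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\newcommand{\st}[1]{\vskip 8pt\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\Large Optimal Incentive Bounds for the Monopolistic Price Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavi, Sattath and Zohar proposed the \emph{monopolistic price} (MP) mechanism for Bitcoin transaction fees. They conjectured that, among $n$ users with iid values, strategic bidding saves an expected fraction $O(1/\sqrt n)$ of the fee. This should hold for the average user under any distribution, and for the best-placed user under any bounded distribution. Yao showed that the savings tend to zero, and Deng et al.\ obtained the rate $n^{-1/3}\log^2n$ for values in $[1,D]$. We prove the conjecture in full. The average user saves at most $6/\sqrt n$, whatever the distribution. For bounded values our bound also covers split bids and coalitions, with optimal dependence on all parameters. We determine exactly when the largest saving tends to zero and when it is $O(1/\sqrt n)$, and for light tails we compute the leading constants. Under a monotone hazard rate the tight order is $n^{-2/3}$. Finally, contrary to an earlier claim, the average saving need not vanish when values are unbounded and bids can be split.
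\end{abstract}

\section{Introduction}

A blockchain needs a rule that decides which transactions enter a block and what they pay. Ideally the rule is \emph{incentive compatible} (IC), so that users can simply report their values. Lavi, Sattath and Zohar \cite{LSZ} suggested the \emph{Monopolistic Price} (MP) mechanism, which charges the single price that maximizes revenue on the submitted bids. MP is not IC, since a user can lower the price by lowering her bid. The question is how much this is worth in a large market.

The saving is measured by the \emph{discount ratio}, and the Nearly IC Conjecture of \cite{LSZ} predicts that its expectation is $O(1/\sqrt n)$ for $n$ iid users. Yao \cite{Yao} showed convergence to zero. Deng et al.\ \cite{DLL} gave the best rates known to us: $O(n^{-1/3}\log^2n)$ for values in $[1,D]$, and $O(n^{-1/2}\log^3n)$ under a monotone hazard rate. We know of no earlier rate for arbitrary distributions.

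We prove the conjecture, in a stronger form than was posed. For the average user the constant does not depend on the distribution. For the best-placed user we replace boundedness by a tail condition that is necessary and sufficient, and the result survives the splitting of bids. Our method is precise enough to give the leading constants.

\smallskip
\noindent\emph{Related Work:} The proofs in \cite{Yao,DLL} show that two distant prices are unlikely to earn almost the same revenue, and then sum over the possible locations of these prices. We use a different approach, based on counting the winners in two ways. It is in the spirit of the identity between leave-one-out stability and expected overfitting in learning theory \cite{BE}, which we use in the direction from overfitting to stability. For monotone hazard rates we use the quadratic decay of the revenue curve, observed by Huang, Mansour and Roughgarden \cite{HMR}, and the cube-root asymptotics of Kim and Pollard \cite{KP}. Such asymptotics were applied to empirical reserve prices in \cite{CLSW}.

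\section{Review of the Model and Earlier Results}

\subsection{The MP Mechanism}

For a list $v$ of nonnegative bids, let $N_v(p)$ be the number of bids that are at least $p$. Put $R(v)=\max_{p\ge0}pN_v(p)$, and let $p^{mono}(v)$ be the least maximizer. The bids that are at least $p^{mono}(v)$ \emph{win} and pay this price. Their number is $k^*(v)$.

Against the bids $v_{-i}$ of the others, the least that user $i$ can pay and still win is
\[p^{strategic}(v_{-i})=\min\{x:\ p^{mono}(x,v_{-i})\le x\}.\]
Her discount ratio is
\[\delta_i(v)=1-\frac{p^{strategic}(v_{-i})}{p^{mono}(v)}\quad\text{if }v_i\ge p^{strategic}(v_{-i}),\]
and $\delta_i(v)=0$ otherwise. All discount ratios are taken to be $0$ when the honest price is $0$.

Throughout, $n\ge2$, and $v_1,\dots,v_n$ are iid from a distribution $F$ on $[0,\infty)$ that is not concentrated at $0$. Define
\[\Delta_n^{average}(F)=E[\delta_1(v)],\qquad \Delta_n^{max}(F)=E[\max_i\delta_i(v)].\]
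For bounded $F$, the variant $\Delta_n^{GT}(F)$ of \cite{LSZ} is the expectation of $\sup_x\delta_1(x,v_{-1})$, where $x$ ranges over the support of $F$.

Write $H(p)=\Pr\{v_1\ge p\}$ and $r=r_F=\sup_p pH(p)$. A price that attains $r$ is \emph{optimal}. We say that $F$ has a \emph{monotone hazard rate} (MHR) if $\ln H$ is concave.

\st{Nearly IC Conjecture} \cite[Conjecture 1, parts 1 and 2]\\
1. Every $F$ satisfies $\Delta_n^{average}(F)=O(1/\sqrt n)$.\\
2. Every bounded $F$ satisfies $\Delta_n^{max}(F)=O(1/\sqrt n)$ and $\Delta_n^{GT}(F)=O(1/\sqrt n)$.

\smallskip
The implied constants are allowed to depend on $F$. An earlier version of the conjecture, quoted in \cite{Yao}, had the rate $1/n$. The uniform distribution on $\{1,2\}$ rules that out \cite[Example 3]{LSZ}.

\st{Theorem A} (Yao \cite{Yao})\\
For every $F$, $\Delta_n^{average}(F)\to0$. For bounded $F$, $\Delta_n^{max}(F)\to0$. For the \emph{Inverse} distribution, $H(x)=1/x$ on $[1,\infty)$, $\Delta_n^{max}(F)$ stays bounded away from $0$.

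\smallskip
Yao also announced, without proof, a polynomial rate with an unspecified exponent. For the average he required $r_F<\infty$.

\subsection{Split Bids and Coalitions}

In the \emph{multiple strategic bids} (MSB) attack \cite{LSZ}, a user splits her transaction into any number $d\ge1$ of bids, all of which must win. In the definition of $\delta_i$, the strategic price is then replaced by
\[p^{multi}(v_{-i})=\inf\{d\,x_d:\ x_1\ge\dots\ge x_d\ge p^{mono}(x_1,\dots,x_d,v_{-i})\}.\]
Theorem 4 of \cite{Yao} states, without proof, that the first two assertions of Theorem A persist under this attack.

Deng et al.\ let $m$ users with worst-case values change their bids. They study the \emph{guarded} price, which maximizes revenue among the bids of rank greater than $cn$.

\st{Theorem B} (Deng et al.\ \cite[Theorem 1.3]{DLL})\\
Let $m=o(\sqrt n)$ and $c\ge m/n$. The expected relative drop of the guarded price is $O(D^{8/3}m^{2/3}n^{-1/3}\log^2n)$ if $F$ is supported in $[1,D]$ and $c\le\frac1{2D}$. It is $O(m\,n^{-1/2}\log^3n)$ if $F$ is MHR and $c\le\frac1{4e}$.

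\smallskip
We treat these attacks together. Let $F$ be supported in $[0,D]$ and let $m\ge1$. After seeing $v$, an adversary may add up to $m$ users with values of its choice in $[0,D]$. Call the resulting monopolistic price $P$. The adversary then withdraws any $m$ or fewer bids and submits any finite list of new bids. If the price becomes $p$ and $d$ of the new bids win, its discount is
\[1-\frac{p\cdot\max\{1,d/m\}}{P}.\]
Let $\delta^{(m)}(v)$ be the supremum of this discount, and put $\Delta_n^{(m)}(F)=E[\delta^{(m)}(v)]$. Then $\Delta_n^{max}\le\Delta_n^{(1)}$, with or without the MSB attack, and $\Delta_n^{GT}\le\Delta_{n-1}^{(1)}$.

\section{Main Results}

\subsection{The Conjectured Rate}

Theorems 1 and 2 prove the two parts of the Nearly IC Conjecture.

\st{Theorem 1.} For every $F$ and every $n$, \ $\Delta_n^{average}(F)\le 6/\sqrt n$.

\st{Theorem 2.} If $F$ is supported in $[0,D]$, then for all $n$ and $m$,
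\[\Delta_n^{(m)}(F)\le 64\,m\sqrt{\frac{D}{r_F\,n}}.\]

\noindent\emph{Remark 1.} We have not optimized the constants $6$ and $64$, but the orders are optimal. For Theorem 1 this follows from Theorem 4. For Theorem 2, let the value be $D>1$ with probability $1/D$ and $1$ otherwise, so that $r_F=1$. When the number of high values lies in $(n/D,\,n/D+m]$, some $m$ users can move the price from $D$ to $1$. The local limit theorem for the binomial gives $\liminf_n\sqrt n\,\Delta_n^{(m)}\ge m\sqrt{(D-1)/(2\pi)}$.

\smallskip
\noindent\emph{Remark 2.} In the bounded case of Theorem B, capping the bids at $D$ leaves the guarded price unchanged, and after capping the guard has no effect. The quantity bounded there is thus at most $\Delta^{(m)}_{n-m}$, which Theorem 2 shows to be $O(m\sqrt{D/n})$.

\smallskip
The next theorem identifies the exact hypothesis that should replace boundedness.

\st{Theorem 3.} The following hold for every $F$, with or without the MSB attack.\\
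(a) $\Delta_n^{max}(F)\to0$ if and only if $H(x)=o(1/x)$ as $x\to\infty$.\\
(b) For $0<\beta\le\frac12$, \ $\Delta_n^{max}(F)=O(n^{-\beta})$ if and only if $H(x)=O(x^{-1-\beta})$.

\subsection{Exact Asymptotics}

Let $B$ be a standard Brownian bridge on $[0,1]$.

\st{Theorem 4.} Suppose $H(x)=o(x^{-3/2})$. Let $\Theta=\{H(p): p\text{ is optimal}\}$, and let $\tau$ be the almost surely unique maximizer of $B(q)/q$ on $\Theta$. Then
\[\lim_{n\to\infty}\sqrt n\,\Delta_n^{max}(F)=E\Big[\frac{B(\tau)}{\tau}\Big],\qquad
\lim_{n\to\infty}\sqrt n\,\Delta_n^{average}(F)=E[B(\tau)].\]
Each limit is positive if and only if $F$ has more than one optimal price.

\smallskip
The process $B(q)/q$ is a Brownian motion in the time $1/q-1$. So for $F$ supported in $[0,D]$, the first limit is at most $\sqrt{2(D/r_F-1)/\pi}$. Equality holds for the Inverse distribution truncated at $D$, the example singled out as difficult in \cite{Yao}.

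\st{Theorem 5.} Suppose $H(x)=o(x^{-5/3})$, and that for some optimal price $p^*$ and some $c>0$,
\begin{equation}\label{quad}
r-pH(p)\ge c\,(H(p)-H(p^*))^2\qquad\text{for all }p\ge0.
\end{equation}
Every MHR distribution satisfies these hypotheses.\\
(a) $\Delta_n^{max}(F)=O(n^{-2/3})$.\\
(b) If $\phi(p)=pH(p)$ is twice continuously differentiable near $p^*$, then
\[\lim_{n\to\infty}n^{2/3}\Delta_n^{max}(F)=\Big(\frac{2}{r\,|\phi''(p^*)|}\Big)^{1/3}E[W(\zeta)]>0,\]
and $\Delta_n^{average}(F)\sim H(p^*)\Delta_n^{max}(F)$. Here $W$ is a two-sided standard Brownian motion, and $\zeta$ maximizes $W(t)-t^2$.

\smallskip
In particular, both measures have order exactly $n^{-2/3}$ for values uniform on $[0,1]$.

\subsection{Split Bids with Unbounded Values}

By Theorem 3, the discount under the MSB attack vanishes whenever $H(x)=o(1/x)$. Without a tail condition, even the average discount need not vanish. Thus the part of \cite[Theorem 4]{Yao} that concerns arbitrary distributions does not hold.

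\st{Theorem 6.} There is an $F$ with $r_F=1$ such that, under the MSB attack,
\[\limsup_{n\to\infty}\Delta_n^{average}(F)>0.\]

\section{An Overview of the Proofs}

Let $w=v_{-1}$ and $s=p^{strategic}(w)$, and let $K$ be the number of winners when user 1 bids $s$. User 1 wins exactly when $v_1\ge s$, and $s$ is independent of $v_1$. By symmetry, $E[k^*]=E[nH(s)]$. On the other hand, $K$ is within about $\sqrt n$ of $nH(s)$, because the empirical distribution is uniformly close to $F$. Hence $E[K-k^*]=O(\sqrt n)$. Since $K\ge k^*$ always, there is no cancellation in this expectation. A winner's discount is essentially $1-k^*/K$, so a weighted version of this count gives Theorem 1. Theorem 2 repeats the count along a chain of thresholds. For Theorems 4 and 5 we show that it loses nothing to first order.

We begin with the deterministic facts; closely related ones appear in \cite{LSZ}. The functions $p\mapsto p(N_w(p)+\ell)$ and $p\mapsto pH(p)$ are left-continuous and upper semicontinuous, so the extrema below are attained. Define
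\[s(w)=\min\{p\ge0:\ p(N_w(p)+1)\ge R(w)\},\qquad K(w)=N_w(s(w))+1.\]
Left-continuity and minimality give $s(w)K(w)=R(w)$.

\st{Lemma 1.} [Critical Bid] Let $v=(x,w)$, $s=s(w)$, $K=K(w)$ and $k^*=k^*(v)$.\\
(a) $p^{mono}(v)\ge s$, and hence $k^*\le K$.\\
(b) The bid $x$ wins if and only if $x\ge s$. In particular, $s=p^{strategic}(w)$.\\
(c) If $x$ wins, then $1-k^*/K\le\delta_1(v)\le1-(k^*-1)/K$.

\pf Write $P=p^{mono}(v)$. We have $P(N_w(P)+1)\ge R(v)\ge R(w)$, which gives (a) and the ``only if'' in (b). Now let $x\ge s$. If $R(v)=R(w)$, then $s$ maximizes the revenue of $v$, so $P\le s\le x$. If $R(v)>R(w)$, every maximizing price is accepted by $x$. This proves (b). Part (c) follows from $(k^*-1)P\le R(w)=sK\le k^*P$. \qed

\smallskip
By (b) and symmetry, every function $f$ satisfies the \emph{counting identity}
\begin{equation}\label{count}
E\sum_{i\text{ wins}}f(K(v_{-i}))=E[\,nH(s)f(K)\,].
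\end{equation}

We generate the values as $v_i=\max\{p:H(p)\ge u_i\}$, with $u_i$ iid uniform on $(0,1)$. Then $v_i\ge p$ if and only if $u_i\le H(p)$, even when $F$ has atoms. Let $U_1<\dots<U_{n-1}$ be the sorted list of $u_2,\dots,u_n$, and let $G(q)$ count those that are at most $q$. Put $U_n=1$ and $M_j=nU_j/j$. Then $N_w(p)=G(H(p))$, and
\begin{equation}\label{rank}
N_w(p)=j\ge1\quad\Longrightarrow\quad nH(p)\ge jM_j.
\end{equation}
As $q$ decreases, $G(q)/q$ is a nonnegative martingale with mean $n-1$ and variance $(n-1)(1/q-1)$. The maximal inequality gives
\begin{equation}\label{half}
\Pr\{N_w(p)\le2(n-1)H(p)\text{ for all }p\}\ge\tfrac12.
\end{equation}

\st{Lemma 2.} If $0\le c_1\le\dots\le c_{n-1}$, then
\[E\max_{j<n}c_j|1-M_j|\le2\Big(\sum_{j<n}\frac{c_j^2}{j(j+1)}\Big)^{1/2}.\]

\pf Since $E[U_j\mid U_{j+1},\dots,U_n]=\frac j{j+1}U_{j+1}$, the sequence $1=M_n,M_{n-1},\dots,M_1$ is a martingale. The variable $U_j$ is Beta$(j,n-j)$, so $\mathrm{Var}(M_j)=\frac{n-j}{j(n+1)}$ and $E(M_j-M_{j+1})^2\le\frac1{j(j+1)}$. The H\'ajek--R\'enyi--Chow inequality \cite{Chow} says that a martingale with $X_0=0$ and nonincreasing weights $\gamma_t\ge0$ satisfy
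\[\Pr\{\max_t\gamma_t|X_t|\ge y\}\le y^{-2}\sum_t\gamma_t^2\,E(X_t-X_{t-1})^2.\]
Apply it to $X_t=1-M_{n-t}$, and use $\int_0^\infty\min\{1,b^2/y^2\}\,dy=2b$. \qed

\section{Proof of Theorem 1}

Let $g(j)=1+\ln(n/j)$. On $[1,n]$, the function $g$ is positive and decreasing, while $jg(j)$ is increasing. By Lemma 1 and the inequality $1-y\le-\ln y$, each winner $i$ has
\[\delta_i\le\frac1{k^*}+\ln\frac{K(v_{-i})}{k^*}=\frac1{k^*}+g(k^*)-g(K(v_{-i})).\]
Losers have $\delta_i=0$. Sum over the winners, apply \eqref{count}, and then use $k^*\le K$:
\[n\Delta_n^{average}\le1+E[k^*g(k^*)]-E[nH(s)g(K)]\le1+E[(K-nH(s))\,g(K)].\]
Put $J=K-1=N_w(s)$. Since $s\le p^{mono}(w)$, we have $J\ge1$, and \eqref{rank} gives
\[(K-nH(s))\,g(K)\le g(1)+Jg(J)\,|1-M_J|.\]
Now apply Lemma 2 with $c_j=jg(j)$. As $\sum_{j<n}g(j)^2\le n\int_0^1(1-\ln t)^2dt=5n$, we obtain
\[n\Delta_n^{average}\le2+\ln n+2\sqrt{5n}.\]
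This is less than $6\sqrt n$ for $n\ge36$. For smaller $n$ the theorem is trivial. \qed

\section{Proof of Theorem 2}

Let all values lie in $[0,D]$, and fix an integer $h\ge1$. For integers $\ell\le h$, define
\begin{align*}
R_\ell(w)&=\max_{0\le p\le D}\ p\,(N_w(p)+\ell),\\
a_\ell(w)&=\min\{p\in[0,D]:\ p\,(N_w(p)+h)\ge R_\ell(w)\},
\end{align*}
and put $K_\ell=N_w(a_\ell)+1$. The thresholds $a_\ell$ are nondecreasing in $\ell$. The last one, $a_h>0$, is the least maximizer of $p(N_w(p)+h)$.

\st{Fact 1} \ Each $R_\ell(w)$ is attained at a price at most $a_h$. Adding at most $h$ bids from $[0,D]$ to $w$ results in a monopolistic price at most $a_h$.

\pf Let $a_h\le p\le D$ and $t\le h$. Combining $p(N_w(p)+h)\le a_h(N_w(a_h)+h)$ with $(h-t)p\ge(h-t)a_h$ gives $p(N_w(p)+t)\le a_h(N_w(a_h)+t)$. For the first claim take $t=\ell$. For the second, let $t$ be the number of added bids that are at least $p$. \qed

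\st{Lemma 3.} [Counting Lemma] For each $\ell<h$,
\[E\Big[nH(a_h)\Big(\frac1{K_{\ell+1}}-\frac1{K_\ell}\Big)\Big]\le E\Big[1-\frac{nH(a_\ell)}{K_\ell}\Big].\]

\pf For $v=(v_1,w)$, let
\[\pi=\min\{p\in[0,D]:\ p\,(N_v(p)+h-1)\ge R_\ell(v)\}.\]
Since $\ell\le h-1$, this set contains every price that attains $R_\ell(v)$. Call user $i$ \emph{selected} if $v_i\ge\pi$. We make three observations.

(i) At most $K_\ell$ users are selected. Indeed, $\pi(N_w(\pi)+h)\ge R_\ell(v)\ge R_\ell(w)$, so $\pi\ge a_\ell$.

(ii) If $v_1\ge a_h$, at most $K_{\ell+1}$ users are selected. In this case Fact 1 gives $R_\ell(v)\ge R_{\ell+1}(w)$, so $\pi\ge a_{\ell+1}$ as in (i).

(iii) If $v_1\ge a_\ell$, user 1 is selected. When $R_\ell(v)=R_\ell(w)$, the price $a_\ell$ belongs to the set defining $\pi$. When $R_\ell(v)>R_\ell(w)$, any price that attains $R_\ell(v)$ is at most $v_1$. In both cases $\pi\le v_1$.

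Divide one unit equally among the selected users, if there are any. The rule is symmetric, so the expected share of user 1 is at most $1/n$. By (i)--(iii), her expected share given $w$ is at least
\[\frac{H(a_h)}{K_{\ell+1}}+\frac{H(a_\ell)-H(a_h)}{K_\ell}.\]
Rearranging proves the lemma. \qed

\st{Lemma 4.} For real $k\ge1$, put $\rho=\Pr\{N_w(a_h)<k\}$. Then
\[E[1-a_{-h}/a_h]\le5h\,(3/\sqrt k+\rho).\]

\pf Let $\eta=3/\sqrt k+\rho$. We may assume $k\le n-1$, since otherwise $\rho=1$. By Lemma 2, $\xi=\max_{j\ge k}|1-M_j|$ has mean at most $2/\sqrt k$. If $N_w(a_h)\ge k$, then \eqref{rank} gives $nH(a_\ell)/K_\ell\ge1-\xi-1/k$ for every $\ell\le h$. Therefore
\begin{equation}\label{eta}
E\big[(1-nH(a_\ell)/K_\ell)^+\big]\le\eta\qquad(\ell\le h).
\end{equation}
Sum Lemma 3 over $-h\le\ell<h$. The left side telescopes, and we get
\[E\Big[\frac{nH(a_h)}{K_h}\Big(1-\frac{K_h}{K_{-h}}\Big)\Big]\le2h\eta.\]
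Together with \eqref{eta} for $\ell=h$, this yields $E[1-K_h/K_{-h}]\le(2h+1)\eta$.

To pass from counts to prices, note that $a_{-h}(N_w(a_{-h})+h)\ge R_{-h}(w)\ge a_h(N_w(a_h)-h)$. Hence
\[1-\frac{a_{-h}}{a_h}\le\frac{K_{-h}-K_h+2h}{K_{-h}+h-1}\le1-\frac{K_h}{K_{-h}}+\frac{2h}{K_{-h}}.\]
Since $E[1/K_{-h}]\le1/k+\rho\le\eta$, the expectation is at most $(4h+1)\eta\le5h\eta$. \qed

\smallskip
The bound in Lemma 4 holds for any number of iid bids. We may therefore apply it to the full list $v$.

\st{Lemma 5.} With $h=2m$, every $v$ satisfies $\delta^{(m)}(v)\le1-a_{-h}(v)/a_h(v)$.

\pf By Fact 1, the honest price $P$ is at most $a_h(v)$. Let $a=a_{-h}(v)$, and suppose that an attack achieves $p\max\{1,d/m\}<a$. Then $p<a$ and $dp<ma$. The new list $v'$ omits at most $m$ bids of $v$, so $R(v')\ge R_{-m}(v)$. Also $N_{v'}(p)\le N_v(p)+m+d$. A price that attains $R_{-2m}(v)$ is at least $a$, which shows that $R_{-m}(v)\ge R_{-2m}(v)+ma$. It follows that
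\[p\,(N_v(p)+h)\ge R(v')-dp\ge R_{-m}(v)-ma\ge R_{-h}(v).\]
Thus $p\ge a$, a contradiction. \qed

\smallskip
To finish, put $\lambda=rn/D$. We may assume $\sqrt\lambda>64m$. For an optimal price $p^*$, the count $N_v(p^*)$ is binomial with mean $rn/p^*\ge\lambda$. By Chebyshev's inequality, $R(v)\ge rn/2$ except with probability at most $4/\lambda$. In that event $D(N_v(a_h)+h)\ge R_h(v)\ge rn/2$, so $N_v(a_h)\ge\lambda/2-2m\ge\lambda/4$. Lemmas 4 and 5 with $k=\lambda/4$ give
\[\Delta_n^{(m)}\le10m\Big(\frac6{\sqrt\lambda}+\frac4\lambda\Big)\le\frac{64m}{\sqrt\lambda}.\]
This proves Theorem 2. \qed

\section{Proof of Theorem 3}

The MSB attack can only increase the discounts. It therefore suffices to prove the upper bounds with the attack and the lower bounds without it. Let $r(x)=\max_{p\le x}pH(p)$.

For the upper bounds we \emph{truncate}, replacing each $v_i$ by $\min\{v_i,D\}$ with $D=\epsilon n$. This leaves $H$ unchanged on $[0,D]$ and changes each expected discount by at most $nH(\epsilon n)$. Theorem 2 gives
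\[\Delta_n^{max}(F)\le64\sqrt{\epsilon/r(\epsilon n)}+nH(\epsilon n).\]
If $H(x)=o(1/x)$, let $n\to\infty$ and then $\epsilon\to0$. This proves sufficiency in (a). For (b) we show that prices with few buyers are not competitive.

\st{Lemma 6.} Suppose $H(x)=O(x^{-1-\beta})$ for some $\beta>0$, and fix a sufficiently small $\epsilon>0$. Let $w$ consist of $n-1$ or $n$ iid values, truncated at $D=\epsilon n$. With probability $1-O(n^{-2})$,
\begin{equation}\label{top}
p\,(N_w(p)+2)<R(w)\quad\text{for every }p\le D\text{ with }N_w(p)<\epsilon n.
\end{equation}

\pf The tail condition ensures that an optimal price exists. By Chernoff's bound, $R(w)\ge rn/2$ except with exponentially small probability. Assume this inequality. Let $j_0=\lceil2/\beta\rceil$, and take $\epsilon<r/(2j_0+2)$. If $p$ violates \eqref{top}, then $j=N_w(p)$ satisfies $j_0\le j<\epsilon n$, and $p\ge rn/(6j)$. The probability that at least $j$ values reach $rn/(6j)$ is at most
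\[\Big(\frac{en}j\,H\Big(\frac{rn}{6j}\Big)\Big)^j\le\big(C(j/n)^\beta\big)^j,\]
where $C$ depends only on $F$. If $C\epsilon^\beta\le\frac12$, the sum over these $j$ is at most $\sum_{j\ge j_0}(C(j/n)^\beta)^{j_0}\,2^{j_0-j}=O(n^{-2})$. \qed

\smallskip
For $h\le2$, condition \eqref{top} forces $N_w(a_h)\ge\epsilon n$. Lemmas 4 and 5, with $m=1$ and $k=\epsilon n$, now give $\Delta_n^{max}(F)\le O(n^{-1/2})+nH(\epsilon n)$. This proves sufficiency in (b).

For necessity we use the event that one user outweighs all the others, as Yao did for the Inverse distribution.

\st{Lemma 7.} If $x>0$ and $4n\,r(x)\le x$, then $\Delta_n^{max}(F)\ge nH(x)/8$.

\pf Consider the event that $v_i\ge x$, all other values are below $x$, and $R(v_{-i})<x/2$. These $n$ events are disjoint. We have $nH(x)\le\frac14$ and $2(n-1)r(x)<x/2$, so by \eqref{half} each event has probability at least $H(x)/4$. On the $i$th event, a price accepted by another user earns at most $2R(v_{-i})<x$. Hence $p^{mono}(v)=v_i\ge x$, while $s(v_{-i})\le R(v_{-i})<x/2$. Thus $\delta_i\ge\frac12$. \qed

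\smallskip
Since $r(x)=o(x)$, the integer $n(x)=\lfloor x/(4r(x))\rfloor$ tends to infinity. For large $x$, Lemma 7 gives
\begin{equation}\label{low}
\Delta_{n(x)}^{max}(F)\ge\frac{xH(x)}{64\,r(x)}.
\end{equation}
If $r_F=\infty$, then $xH(x)=r(x)$ for arbitrarily large $x$, and $\Delta_n^{max}$ does not tend to $0$. If $r_F<\infty$, then $n(x)$ has order $x$, and \eqref{low} gives necessity in both (a) and (b). \qed

\section{Proof of Theorem 4}

Put $B_n(q)=(G(q)-nq)/\sqrt n$ and $Z(q)=G(q)/(nq)-1=B_n(q)/(q\sqrt n)$. We use three standard results.

\smallskip
\noindent\textbf{P1} (Dvoretzky--Kiefer--Wolfowitz, see \cite{Mas}): $\Pr\{\sup_q|G(q)-(n-1)q|>y\}\le2e^{-2y^2/(n-1)}$. In particular, $E\sup_qB_n(q)^2=O(1)$.

\noindent\textbf{P2} \cite{KMT}: Each $B_n$ can be coupled with a Brownian bridge so that their uniform distance is $O(n^{-1/2}\log n)$ in probability.

\noindent\textbf{P3} \cite[Lemma 2.6]{KP}: A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have nonzero variance, almost surely has at most one maximizer.

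\smallskip
The optimal prices form a nonempty compact set on which $H(p)=r/p$. So $\Theta$ is a compact subset of $(0,1]$, and $\tau$ is well defined by P3. Fix $\epsilon$ as in Lemma 6, with $\epsilon<\min\Theta$, and truncate at $D=\epsilon n$. The error $nH(\epsilon n)$ is $o(n^{-1/2})$ here and $o(n^{-2/3})$ in Theorem 5. In this section and the next we therefore work with the truncated values.

Let $\G$ be the event, determined by $u_2,\dots,u_n$, that \eqref{top} holds and $\sup_q|G(q)-nq|\le n^{2/3}$. It has probability $1-O(n^{-2})$. Take $h=1$, so that $a_0=s$ and $K_0=K$. On $\G$, every price $a\le a_1$ has
\begin{equation}\label{good}
N_w(a)\ge\epsilon n,\qquad H(a)\ge\epsilon/2,\qquad a\le2r/\epsilon,
\end{equation}
for large $n$, and $Z=O(n^{-1/3})$ uniformly on $[\epsilon/2,1]$. Define
\[\sigma=H(s),\qquad T=\one\{v_1\ge s\}\Big(1-\frac{k^*}K\Big),\qquad \Gamma=E\Big[1-\frac{n\sigma}K\Big].\]
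By \eqref{count} and symmetry,
\begin{equation}\label{gam}
\Gamma=E\Big[\frac1{k^*}\sum_{i\text{ wins}}\Big(1-\frac{k^*}{K(v_{-i})}\Big)\Big]=E\Big[\frac{nT}{k^*}\Big].
\end{equation}
If $v_1\ge a_1$, then $p^{mono}(v)=a_1$ and $k^*=K_1$. This event contributes
\[\Gamma'=E\Big[\frac{nH(a_1)}{K_1}\Big(1-\frac{K_1}K\Big)\Big]\]
to the last expectation in \eqref{gam}.

\st{Lemma 8.} $\Gamma'\le\Gamma\le\Delta_n^{max}\le(1+o(1))\,\Gamma'+O(1/n)$.

\pf The first two inequalities follow from \eqref{gam} and Lemma 1.

As observed in \cite{LSZ}, a highest bidder has the largest discount. Indeed, for a winner $i$, the price $s(v_{-i})$ is the least $p$ with $pN_v(p)\ge R(v_{-i})$, and $R(v_{-i})$ is smallest for a highest bidder. Let $X(w)=1-a_0/a_1\in[0,1]$. Fact 1 gives $\delta_1\le X(w)$, so
\[\Delta_n^{max}\le nE[\one\{u_1<U_1\}X(w)]=E[M_1X(w)].\]
Let $k=\lceil\epsilon n\rceil$. Form $\tilde w$ from $w$ by lowering the $k-1$ highest bids to the $k$th highest. This affects $N_w(p)$ only where it is below $\epsilon n$. By \eqref{top}, $X(\tilde w)=X(w)$ on $\G$. Since $\tilde w$ is a function of $U_k,\dots,U_{n-1}$, the martingale property gives $E[(M_1-M_k)X(\tilde w)]=0$. Also $E(M_1-M_k)^2\le1$. By Cauchy--Schwarz,
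\[|E[(M_1-M_k)X(w)]|\le(1-\Pr\{\G\})^{1/2}=O(1/n).\]
From $sK=R(w)\ge a_1(K_1-1)$ we get $X\le1-K_1/K+1/K$. On $\G$, both $M_k$ and $nH(a_1)/K_1$ equal $1+O(n^{-1/3})$, and $K\ge\epsilon n$. Off $\G$ we still have $M_k\le1/\epsilon$. Hence $E[M_kX]\le(1+o(1))\Gamma'+O(1/n)$. \qed

\smallskip
\noindent\underline{The maximum discount}. On $\G$ we have $K/(n\sigma)=1+Z(\sigma)+O(1/n)$, so $1-n\sigma/K=Z(\sigma)+O(Z(\sigma)^2+1/n)$. Off $\G$ we have $|1-n\sigma/K|\le n$. By P1,
\begin{equation}\label{lin}
\Gamma=E[Z(\sigma)\one_\G]+O(1/n).
\end{equation}
Now let $a$ be $s$ or $p^{mono}(v)$. Then $a\le a_1$ and $a(N_w(a)+1)\ge R(w)$. Dividing by $n$ and using \eqref{good}, we find that on $\G$, for all $p\le D$ with $H(p)>0$,
\begin{equation}\label{basic}
aH(a)\,\big(1+Z(H(a))\big)\ge pH(p)\,\big(1+Z(H(p))\big)-O(1/n).
\end{equation}
Take $a=s$ and $p$ optimal. As $sH(s)\le r$, we obtain on $\G$
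\[sH(s)=r-o(1),\qquad Z(\sigma)\ge\sup_{q\in\Theta}Z(q)-O(1/n).\]
By upper semicontinuity, any limit point $p$ of bounded prices $p_j$ with $p_jH(p_j)\to r$ is optimal, and along the corresponding subsequence $H(p_j)\to r/p\in\Theta$. So the distance from $\sigma$ to $\Theta$ is $o(1)$ on $\G$. By P2, every subsequential limit in law of $(B_n,\sigma)$ consists of a bridge $B$ and a maximizer of $B(q)/q$ on $\Theta$. Thus $(B_n,\sigma)\to(B,\tau)$ in law. P1 provides uniform integrability, so \eqref{lin} gives $\sqrt n\,\Gamma\to E[B(\tau)/\tau]$. Lemma 8 yields the first limit.

\smallskip
\noindent\underline{The average discount}. By Lemma 1(c) and \eqref{good},
\begin{equation}\label{avg}
\Delta_n^{average}=E[T]+O(1/n).
\end{equation}
Introduce the weight $\omega=(2G(u_1)+1)/k^*$. The rank of $u_1$ among all the $u_i$ is $G(u_1)+1$, and the winners have ranks $1,\dots,k^*$. So $0\le\omega\le2$ when user 1 wins, and by symmetry
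\[E[\omega\one\{v_1\ge s\}]=\frac1nE\sum_{j=1}^{k^*}\frac{2j-1}{k^*}=\frac{E[k^*]}n=E[\sigma].\]
Substituting $G(q)=nq+\sqrt nB_n(q)$ and $K=G(\sigma)+1$ gives the exact formula
\begin{align*}
\sqrt n\,E[\omega T]&=\sqrt n\,E\Big[\sigma-\frac1K\int_0^\sigma(2G(u)+1)\,du\Big]\\
&=E\Big[\frac{n\sigma}K\Big(B_n(\sigma)-\frac2\sigma\int_0^\sigma B_n(u)\,du\Big)\Big].
\end{align*}
The quantity inside the first expectation is bounded, so the complement of $\G$ is negligible. The limit is therefore $E[B(\tau)-2A(\tau)]$, where $A(q)=\frac1q\int_0^qB(u)\,du$.

Next we remove the weight. By Lemma 8,
\[E[T\one\{v_1<a_1\}]\le\Gamma-\Gamma'=o(n^{-1/2}).\]
For $u_1\le H(a_1)$, the variable $T$ does not depend on $u_1$. On $\G$, the average of $\omega$ over this range is $(nH(a_1)+O(n^{2/3}))/K_1=1+o(1)$. Since $E[T]\le\Gamma=O(n^{-1/2})$, it follows that $E[\omega T]=E[T]+o(n^{-1/2})$. The second limit is now a consequence of the following fact.

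\st{Fact 2} \ $E[A(\tau)]=0$.

\pf Let $S_q=B(q)/q$. For $q'<q$, the function
\[u\mapsto\mathrm{Cov}(B(u),S_{q'}-S_q)=\min\{u/q',1\}-\min\{u/q,1\}\]
has average $\frac12(1-q'/q)$ over both $[0,q']$ and $[0,q]$. Hence $\mathrm{Cov}(A(q)-A(q'),S_q-S_{q'})=0$. On a finite subset of $\Theta$, put $\mu_q=e^{tS_q}/\sum_{q'}e^{tS_{q'}}$. Gaussian integration by parts, followed by symmetrization in $q$ and $q'$, gives
\[E\sum_q\mu_qA(q)=\frac t2\sum_{q,q'}E[\mu_q\mu_{q'}]\;\mathrm{Cov}(A(q)-A(q'),\,S_q-S_{q'})=0.\]
Let $t\to\infty$, and then let the finite subsets increase to a dense subset of $\Theta$. By P3 their maximizers are unique and converge to $\tau$ almost surely. Since $|A|\le\sup|B|$, dominated convergence applies. \qed

\smallskip
If $\Theta$ is a single point, both limits are $0$. Otherwise the first limit is at least $E\max\{S_q,S_{q'}\}>0$ for distinct $q,q'\in\Theta$. As $k^*\ge\epsilon n$ on $\G$, \eqref{gam} gives $E[T]\ge\epsilon\Gamma-O(1/n)$, so the second limit is positive as well. This completes the proof of Theorem 4. \qed

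\section{Proof of Theorem 5}

Put $q^*=H(p^*)$. We first check the hypotheses for MHR distributions (compare \cite{HMR}). Their tails decay exponentially, so an optimal $p^*$ exists. The concave function $\ln H(p)$ lies below $\ln(r/p)$ and touches it at $p^*$. It therefore lies below the tangent there. With $y=H(p)/q^*$, this says that $p/p^*\le1-\ln y$, and in particular $y\le e$. Hence $pH(p)/r\le y(1-\ln y)\le1-(y-1)^2/(2e)$, which gives \eqref{quad}.

\smallskip
\noindent\underline{Part (a)}. Parametrize quantiles by $1/q=1/q^*+n^{-1/3}t$, and let $Y_n(t)=n^{2/3}(Z(q)-Z(q^*))$. The increments of $Y_n$ are those of a martingale, with variance at most the elapsed time. By Kolmogorov's inequality for martingales,
\begin{equation}\label{kol}
\Pr\{\sup_{|t|\le b}|Y_n(t)|\ge y\}\le8b/y^2.
\end{equation}
On $\G$, let $t_n$ be the parameter of $\sigma$. Off $\G$, let $t_n=0$. Put $V_n=Y_n(t_n)$. Since $E[Z(q^*)\one_\G]=O(1/n)$, \eqref{lin} becomes $n^{2/3}\Gamma=E[V_n]+o(1)$.

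On $\G$, \eqref{basic} and \eqref{quad} give
\[r\,(Z(\sigma)-Z(q^*))\ge\tfrac c2(\sigma-q^*)^2-O(1/n).\]
As $\sigma\ge\epsilon/2$ there, we get $V_n\ge c't_n^2-1$ for large $n$, with a constant $c'>0$. If $y\le V_n<2y$ with $y\ge1$, then $|t_n|\le\sqrt{3y/c'}$. By \eqref{kol}, this event has probability $O(y^{-3/2})$. Summing over dyadic ranges gives $\Pr\{V_n\ge y\}=O(y^{-3/2})$, uniformly in $n$. Thus the $V_n$ are uniformly integrable and the $t_n$ are tight. Part (a) follows from Lemma 8.

\smallskip
\noindent\underline{Part (b)}. From $\phi'(p^*)=0$ we get $H'(p^*)=-q^*/p^*$. So $q^*<1$, and $1/H(p)$ is locally invertible, with derivative $1/r$ at $p^*$. By \eqref{quad}, $\kappa=r|\phi''(p^*)|/2$ is positive. Uniformly for bounded $t$, the price $p$ with parameter $t$ satisfies
\[pH(p)\big(1+Z(H(p))\big)=r\Big(1+Z(q^*)+n^{-2/3}\big(Y_n(t)-\kappa t^2+o(1)\big)\Big)\quad\text{on }\G.\]
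By P2 and Brownian scaling, $Y_n\to W$ in law, uniformly on bounded intervals. By \eqref{basic}, in every subsequential limit of $(Y_n,t_n)$ the second coordinate maximizes $W(t)-\kappa t^2$. This maximizer is unique by P3. Rescaling time by $\kappa^{-2/3}$ shows that $V_n\to\kappa^{-1/3}W(\zeta)$ in law, and uniform integrability gives convergence of the means. The limit is positive because $W(\zeta)\ge\max_t(W(t)-t^2)>0$ almost surely. Lemma 8 gives the formula for $\Delta_n^{max}$.

Finally, \eqref{basic} with $a=p^{mono}(v)$ and \eqref{quad} show that $k^*/n=q^*+o(1)$ uniformly on $\G$. By \eqref{gam} and \eqref{avg}, $\Delta_n^{average}=(q^*+o(1))\Gamma+O(1/n)$. \qed

\section{Proof of Theorem 6}

Let $F$ have mass $1/40$ at $3$, mass $2^{-j}/40$ at $2^j+\frac12$ for each $j\ge3$, and its remaining mass at $1$. Then $pH(p)\le\frac16$ for all $p>1$, so $r_F=1$.

Take $n=2^j$ with $j\ge3$. For $i\ge2$, let $z$ be the list of the values of all users other than $1$ and $i$, and consider the event
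\[v_1=3,\qquad v_i=n+\tfrac12,\qquad pN_z(p)<n/3\ \text{ for all }p>1.\]
These $n-1$ events are disjoint, since the last condition puts every entry of $z$ below $n/3$. By \eqref{half} applied to $z$, each has probability at least $\frac1{40}\cdot\frac1{40n}\cdot\frac12$.

On such an event, a price $p\le1$ earns at most $n$. A price $p>1$ with $N_z(p)\ge1$ earns at most $3pN_z(p)<n$. Among the remaining prices the best is $n+\frac12$, so this is the honest price, and user 1 loses.

Suppose that user 1 instead submits two bids equal to $1$. The price $1$ now earns $n+1$, and no higher price earns more than before. Both of her bids win, so $p^{multi}(v_{-1})\le2<v_1$ and $\delta_1\ge1-2/n$. Hence, under the MSB attack,
\[\Delta_n^{average}(F)\ge\frac1{3200}\Big(1-\frac1n\Big)\Big(1-\frac2n\Big)\]
for all such $n$. This proves Theorem 6. \qed

\end{document}
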